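\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Question}[Theorem]{Question}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\db}{\bar\partial}
\newcommand{\ii}{\sqrt{-1}}

\begin{document}

\title[A converse of the $L^2$ extension theorem]
{A converse of the optimal $L^2$ extension theorem for holomorphic vector bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The optimal $L^2$ extension theorem for vector bundles assumes Nakano semi-positivity. We prove that this is the weakest pointwise curvature hypothesis possible. In every dimension $n\ge2$ and every rank, an invariant and monotone condition on the curvature implies $L^2$ extension from a hyperplane section of the ball, even with no estimate, only if it implies Nakano semi-positivity. We prove corresponding results for extension from a point and for germs of singular hermitian metrics. As applications, the restriction formula fails for Griffiths semi-positive singular metrics, and the determinant twist of Demailly--Skoda is optimal for extension from a point. We also construct Griffiths positive metrics on the polydisc with no nonzero $L^2$ holomorphic section.
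\end{abstract}

\maketitle

\section{Introduction}

The $L^2$ extension problem asks when a square integrable holomorphic section on a subvariety is the restriction of a square integrable holomorphic section on the ambient manifold, and how small the extension can be.

For plurisubharmonic weights, existence is due to Ohsawa--Takegoshi \cite{OT}, and the optimal constant to B\l ocki \cite{Bl} and Guan--Zhou \cite{GZ}. For vector bundles with smooth Nakano semi-positive metrics, the corresponding results are in Ohsawa \cite{Oh} and Guan--Zhou \cite{GZ}. Guan--Mi--Yuan \cite{GMY} proved the optimal estimate for singular metrics that are Nakano semi-positive in a sense going back to de Cataldo \cite{dC}. Liu--Xu--Zhang \cite{LXZ} treated singular metrics whose positivity is defined by $L^2$ estimates.

Nakano positivity is hard to verify, and for singular metrics it is hard even to define. One would therefore like to weaken it. The known converse results leave room for this. Deng--Ning--Wang--Zhou \cite{DNWZ} showed that optimal extension from points implies Griffiths semi-positivity, and it was expected that the two are equivalent (see the introduction of \cite{LX}). Hosono--Inayama \cite{HI} showed that a weak extension property can hold without Nakano semi-positivity. In the other direction, Varolin \cite{Va} gave an example showing that Griffiths positivity does not suffice in the $L^2$ extension theorem. This is the earlier work closest to ours.

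Many conditions lie between those of Griffiths and Nakano, among them Demailly's $m$-positivity and conditions arbitrarily close to Nakano's. Also, the local theory for Griffiths semi-positive singular metrics, extension included, is described as largely open in \cite[Remark 1.5]{Liu}. We are led to the following question.

\begin{Question}\label{que}
Which pointwise conditions on the curvature imply the $L^2$ extension theorem? Can Nakano semi-positivity be relaxed if one gives up the optimal constant, or extends only from a point, or only locally?
\end{Question}

We answer Question \ref{que} completely for extension from a hyperplane. For extension from a point we answer it except in one case, described in Remark \ref{rem:open}.

\subsection{Curvature conditions}
Let $h$ be a smooth hermitian metric on a holomorphic vector bundle $E$ of rank $r$ over an open subset of $\CC^n$, with matrix $H$ in a holomorphic frame. Its curvature is the hermitian form
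$$\Theta_h(u)=\sum_{j,l}\big\langle-\partial_{\bar z_l}(H^{-1}\partial_{z_j}H)u_j,u_l\big\rangle_h,
\qquad u=\sum_j\partial_{z_j}\otimes u_j .$$
The metric is \emph{$m$-semi-positive} if $\Theta_h\ge0$ on all tensors of rank at most $m$. The case $m=1$ is Griffiths semi-positivity, and the case $m=\min(n,r)$ is Nakano semi-positivity (see \cite[Chapter VII]{Dbook}).

\begin{Definition}\label{def:cond}
A curvature condition is a set $\cP$ of hermitian forms on $\CC^n\otimes\CC^r$ such that

$(a)$ $\cP$ is invariant under $GL(n,\CC)\times U(r)$;

$(b)$ if $R\in\cP$ and $R'-R$ is positive semi-definite, then $R'\in\cP$.

\noindent A smooth metric $h$ satisfies $\cP$ if at each point $\Theta_h$, written in an $h$-orthonormal frame, belongs to $\cP$. We denote by $k(\cP)$ the least rank of a tensor on which some $R\in\cP$ is negative, and put $k(\cP)=+\infty$ if there is no such tensor.
\end{Definition}

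Property $(a)$ says that the condition does not depend on coordinates or frames. Property $(b)$ says that adding positivity preserves it. We do not assume that $\cP$ is convex, open or closed. For $m$-semi-positivity with $m<\min(n,r)$, one has $k(\cP)=m+1$.

\subsection{A converse of the $L^2$ extension theorem}
Let $\BB^n$ be the unit ball, $Y=\BB^n\cap\{z_1=0\}$, and $E=\BB^n\times\CC^r$. Integrals are taken with respect to Lebesgue measure unless another measure is shown.

\begin{Theorem}[Main theorem]\label{main}
Let $n\ge2$, $r\ge1$, and let $\cP$ be a curvature condition. The following statements are equivalent.

$(1)$ Every $R\in\cP$ is positive semi-definite, i.e. $\cP$ implies Nakano semi-positivity.

$(2)$ For every smooth metric $h$ on $E$ satisfying $\cP$, every $L^2$ holomorphic section $s$ on $Y$ has a holomorphic extension $F$ with $\int_{\BB^n}|F|_h^2\le\pi\int_Y|s|_h^2$.

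$(3)$ For every such $h$, every holomorphic section $s$ on $Y$ with $\sup_Y|s|_h<+\infty$ has a holomorphic extension $F$ with $\int_{\BB^n}|F|_h^2<+\infty$.

$(4)$ For every such $h$ and every $\db$-closed $E$-valued $(0,1)$-form $v$ with $\int_{\BB^n}|v|^2_h<+\infty$, the equation $\db u=v$ has a solution with $\int_{\BB^n}|u|_h^2<+\infty$.
\end{Theorem}

Thus a curvature condition gives either the optimal estimate or no extension theorem at all.

Extension from a point is the property used in \cite{DNWZ} and in the minimal extension property of Hacon--Popa--Schnell \cite{HPS}. It passes to quotient bundles, which Nakano positivity does not. Nevertheless we have the following result.

\begin{Theorem}\label{point}
Let $\cP$ be a curvature condition with $k(\cP)<r$ or $k(\cP)\le2$. Then for every $C>0$ there exist a metric $h$, smooth on $\overline{\BB^n}$ and satisfying $\cP$, and a vector $v\in E_0$, such that
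$$\int_{\BB^n}|F|^2_h>C|v|^2_h$$
for every holomorphic section $F$ with $F(0)=v$.
\end{Theorem}

A singular hermitian metric $h$ is Griffiths semi-positive if $\log|\xi|_{h^*}$ is plurisubharmonic for every local holomorphic section $\xi$ of $E^*$. Let $\mathcal E(h)$ be the sheaf of germs of holomorphic sections $F$ with $|F|_h^2$ locally integrable. The local form of the extension theorem is the restriction formula $\mathcal E(h|_Y)\subset\mathcal E(h)|_Y$.

\begin{Theorem}\label{local}
Let $\cP$ be a curvature condition with $2\le k(\cP)<n$. Then there is a Griffiths semi-positive singular metric $h$ on $E$, which is smooth and satisfies $\cP$ outside a hyperplane transversal to $Y$, such that
$$\mathcal E(h|_Y)_0\not\subset\mathcal E(h)_0|_Y .$$
\end{Theorem}

\subsection{Applications and complements}

\subsubsection{Extension from a point}
We say that a class of smooth metrics on $E$ has \emph{point extension with constant $C$} if, for every $h$ in the class and every $v\in E_0$, there is a holomorphic section $F$ with $F(0)=v$ and $\int_{\BB^n}|F|_h^2\le C|v|_h^2$.

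\begin{Corollary}\label{cor:point}
Assume that $n\le2$, or $r\le2$, or $n<r$. The metrics satisfying a curvature condition $\cP$ have point extension with some constant if and only if $\cP$ implies Nakano semi-positivity. In that case one can take the constant $\pi^n/n!$.
\end{Corollary}

\begin{Remark}\label{rem:open}
Our results concern conditions, not single metrics: a quotient of a Nakano semi-positive metric has point extension without being Nakano semi-positive in general.

Theorem \ref{point} leaves undecided the case $k(\cP)=r\ge3$. This case disappears for notions of positivity that are defined in all ranks and preserved by direct sum with a positive line bundle, since the theorem then applies in rank $r+1$.
\end{Remark}

\subsubsection{The determinant twist}
The usual way to apply $L^2$ methods to a Griffiths semi-positive metric $h$ is to pass to $h\det h$, which is Nakano semi-positive by the theorem of Demailly--Skoda \cite{DS}. No smaller twist suffices, whatever the method.

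\begin{Corollary}\label{cor:det}
Let $n,r\ge2$ and $\alpha\ge0$. The metrics $h(\det h)^\alpha$, with $h$ smooth and Griffiths positive, have point extension with some constant if and only if $\alpha\ge1$.
\end{Corollary}

\subsubsection{Griffiths positive metrics}
By Theorem \ref{local}, the restriction formula fails for Griffiths semi-positive singular metrics whenever $n\ge3$ and $r\ge2$. For smooth Griffiths positive metrics, even the existence of sections can fail. Let $\Delta^n$ be the unit polydisc.

\begin{Theorem}\label{nosection}
For all $n,r\ge2$ there is a smooth Griffiths positive metric $h$ on $\Delta^n\times\CC^r$ such that $\int_{\Delta^n}|F|^2_h=+\infty$ for every holomorphic section $F\not\equiv0$.
\end{Theorem}

Let us indicate where the ideas come from. The model bundle in Theorems \ref{main}--\ref{local} is the kernel bundle of Skoda's division theorem \cite{Sk}. The obstruction behind the proofs is classical: it is $H^1(\PP^k,\Omega^1)\ne0$, or equivalently the sharpness of Skoda's exponent. Pull-back by coordinatewise power maps is a familiar way to amplify an obstruction, and was recently used for the Griffiths conjecture in \cite{OA}. The bundles in Theorem \ref{nosection} are of the type introduced by Gieseker \cite{Gi}. Our contribution is the reduction of an arbitrary non-Nakano condition to the model, the transfer of the obstruction to the ball, and the perturbations of Section \ref{sec:point}, which concentrate it at one point.

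\section{Preparations}

\subsection{Known results}

\begin{Theorem}[see \cite{GZ}, and \cite{GMY} for singular metrics]\label{thm:GZ}
Let $h$ be a smooth Nakano semi-positive metric on $\BB^n\times\CC^r$, and let $Y_m=\BB^n\cap\{z_1=\dots=z_m=0\}$. Every $L^2$ holomorphic section $s$ on $Y_m$ has a holomorphic extension $F$ with $\int_{\BB^n}|F|^2_h\le\frac{\pi^m}{m!}\int_{Y_m}|s|_h^2$.
\end{Theorem}

\begin{Theorem}[see {\cite[Chapter VIII, \S4 and \S6]{Dbook}}]\label{thm:H}
Every $\db$-closed $L^2$ form of type $(0,1)$ with values in $E$ is $\db$ of an $L^2$ section in each of the following cases:

$(i)$ $E$ is a Nakano semi-positive bundle on $\BB^n$, and $\BB^n$ carries the Euclidean metric;

$(ii)$ $E$ is a line bundle with curvature $-N\omega$, $N>0$, on a complete K\"ahler surface $(M,\omega)$.
\end{Theorem}

\subsection{A normal form for curvature conditions}
For $1\le k\le\min(n,r)$ and $\tau>0$, define a hermitian form on $\CC^n\otimes\CC^r$ by
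$$R_\tau(u)=\tau\sum_j\sum_{\lambda\le k}|u_{j\lambda}|^2+\frac12\sum_j\sum_{\lambda>k}|u_{j\lambda}|^2-\Big|\sum_{j\le k}u_{jj}\Big|^2 .$$
For a linear map $A:\CC^n\to\CC^n$ we write $Au$ for $(A\otimes\mathrm{Id})u$.

\begin{Lemma}\label{l:normal}
Let $k=k(\cP)<+\infty$. There is $\tau\in(k-\frac12,k)$ such that $\cP$ contains every hermitian form $\Theta$ satisfying
$$\Theta(u)\ge R_\tau(Au)+\tfrac12|u|^2\quad\text{for all }u$$
for some linear map $A$.
\end{Lemma}

\begin{proof}
Take $R\in\cP$ and a tensor $t$ of rank $k$ with $R(t)<0$. We can write $t=\sum_{\lambda\le k}\xi_\lambda\otimes e_\lambda$ with the $\xi_\lambda$ independent and the $e_\lambda$ orthonormal. By $(a)$, we may assume that both are the first $k$ standard basis vectors.

Write $u=ct+u'$ with $u'\perp t$. There is $C>0$ such that, for all $\tau\in(k-\frac12,k)$,
$$R(u)\le\tfrac12R(t)|c|^2+C|u'|^2,\qquad R_\tau(u)\ge-k(k-\tau)|c|^2+\tfrac12|u'|^2 .$$
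Hence $R_\tau\ge R/(2C)$ if $\tau$ is close to $k$. Now $R/(2C)\in\cP$ by $(a)$, so $R_\tau\in\cP$ by $(b)$.

Given $\Theta$ and $A$, choose an invertible $A'$ so close to $A$ that $R_\tau(A'u)\le R_\tau(Au)+\frac12|u|^2$ for all $u$. Then $\Theta\in\cP$ by $(a)$ and $(b)$.
\end{proof}

\subsection{The model metric}
Let $f=(f_0,\dots,f_k)$ be holomorphic functions without common zeros on an open subset of $\CC^n$. Put
$$S=\Big\{a\in\CC^{k+1}:\sum_\nu a_\nu f_\nu=0\Big\},\qquad E=S\oplus\cO^{r-k},$$
and define a metric $h_f$ on $E$ by
\begin{equation}\label{eq:model}
|(a,b)|^2_{h_f}=|a|^2|f|^{-2\tau}+|b|^2|f|^{-1}.
\end{equation}
If $f_0=1$, then $(a_1,\dots,a_k,b)$ is a holomorphic trivialization of $E$.

\begin{Lemma}[cf. \cite{Sk}]\label{l:model}
At each point there are an orthonormal frame of $E$ and a linear map $A$ such that $\Theta_{h_f}(u)=R_\tau(Au)$.
\end{Lemma}

\begin{proof}
Let $\epsilon_1,\dots,\epsilon_k$ be a Euclidean orthonormal basis of the fibre of $S$. Put
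$$(A\xi)_\lambda=|f|^{-1}\sum_\nu\epsilon_{\lambda,\nu}\,\partial_\xi f_\nu\quad(\lambda\le k),\qquad (A\xi)_\lambda=0\quad(\lambda>k).$$
Then $|A\xi|^2=|f|^{-2}\operatorname{dist}(\partial_\xi f,\CC f)^2$, which is the Levi form of $\log|f|^2$.

The curvature of a subbundle of a flat bundle is $-|\beta u|^2$, where $\beta$ is the second fundamental form (see \cite[Chapter VII, \S6]{Dbook}). For a holomorphic section $a$ of $S$, the component of $\partial_\xi a$ along the unit normal $\bar f/|f|$ is
$$|f|^{-1}\sum_\nu f_\nu\partial_\xi a_\nu=-|f|^{-1}\sum_\nu a_\nu\partial_\xi f_\nu .$$
So the Euclidean metric of $S$ has curvature $-|\sum_\lambda(A\xi_\lambda)_\lambda|^2$ at $\sum_\lambda\xi_\lambda\otimes\epsilon_\lambda$. The two weights in \eqref{eq:model} give the other two terms of $R_\tau$.
\end{proof}

For $k$ and $\tau$ as in Lemma \ref{l:normal}, the metric $h_fe^{-|z|^2}$ therefore satisfies $\cP$, for every choice of $f$.

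\subsection{Unipotent perturbations}
In the next lemma $\gamma$ itself may be very large. Only $\db\gamma$ enters the estimate.

\begin{Lemma}\label{l:pert}
Let $(E,h)$ be a hermitian holomorphic vector bundle on an open subset of $\CC^n$, with Chern connection $D=D'+\db$. Let $E'$ be a holomorphic subbundle, and let $\gamma$ be a smooth endomorphism with $\gamma(E)\subset E'$ and $\gamma(E')=0$. Define $h^\gamma$ by $|v|_{h^\gamma}=|v+\gamma v|_h$, and put $B=\db\gamma$. Then, under the isometry $1+\gamma:(E,h^\gamma)\to(E,h)$,
$$|\Theta_{h^\gamma}-\Theta_h|\le C(n,r)\big(|D'B|_h+|B|_h^2\big).$$
Moreover $\det h^\gamma=\det h$.
\end{Lemma}

\begin{proof}
We have $\gamma^2=0$ and $\gamma B=0$, so the isometry carries $\db$ to $(1+\gamma)\circ\db\circ(1-\gamma)=\db-B$. The Chern connection of $(\db-B,h)$ is $D-B+B^*$. Its curvature differs from that of $D$ by
$$-D'B+(D'B)^*-B\wedge B^*-B^*\wedge B .$$
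The last assertion holds because $\det(1+\gamma)=1$.
\end{proof}

\subsection{An obstruction on the ball}\label{sec:obs}
Let $n\ge2$, $1\le k\le n$ and $k-\frac12<\tau<k$. Fix $\theta\in(\tau/k,1)$. The Cayley map
$$w_j=\frac{z_j}{1-z_n}\quad(j<n),\qquad w_n=\ii\,\frac{1+z_n}{1-z_n}$$
identifies $\BB^n$ with $\{\operatorname{Im}w_n>\sum_{j<n}|w_j|^2\}$, and $Y$ with $\{w_1=0\}$. The Lebesgue measure in $z$ is a constant times $|w_n+\ii|^{-2n-2}$ times the Lebesgue measure in $w$. Take
\begin{equation}\label{eq:f}
f=(1,e^{w_1},\dots,e^{w_k}).
\end{equation}

For $T\ge1$ let $w^T=(0,\dots,0,12nT^2\ii)$. The polydisc with centre $w^T$ and radius $3T$ lies in the domain. We call a holomorphic function $c$ \emph{tempered} if there are constants $C,N$ such that, for all $T\ge1$,
$$|c|\le CT^N|f|^\tau\quad\text{on the polydisc with centre $w^T$ and radius $2T$}.$$
The function $|f|$ varies by a bounded factor on polydiscs of radius one in $w$. By the mean value inequality, $c$ is therefore tempered if $\int_{\BB^n}|c|^2|f|^{-2\tau}<+\infty$.

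Tempered functions form a module over $\CC[w]$. If $c$ is tempered and vanishes on $Y$, then $c/w_1$ is tempered, by the maximum principle on the discs $|w_1|\le1$.

Regard $\CC^k$ as the span of the first $k$ coordinates, and for a holomorphic function $\Phi$ put
$$\Lambda_T(\Phi)=\int_{[-T,T]^k}\big(\Phi\,e^{-\theta(w_1+\dots+w_k)}\big)(w^T+\ii y)\,e^{-|y|^2/T}dy .$$

\begin{Lemma}\label{l:obs}
If $c_0,\dots,c_k$ are tempered, then $\Lambda_T(\sum_\nu c_\nu f_\nu)\to0$ as $T\to+\infty$. Consequently $\sum_\nu c_\nu f_\nu$ is equal to neither of the functions
$$\Phi_1=\frac{e^{w_1}-1}{w_1}\,e^{\theta(w_2+\dots+w_k)},\qquad\Phi_2=e^{\theta(w_1+\dots+w_k)}.$$
\end{Lemma}

\begin{proof}
For $\zeta\in\CC^k$ put $G_\nu(\zeta)=(c_\nu f_\nu e^{-\theta(w_1+\dots+w_k)})(w^T+\zeta)$. Let $v_0=(1,\dots,1)\in\mathbb R^k$, and for $\nu\ge1$ let $v_\nu$ be minus the $\nu$-th standard basis vector. Let $\delta=\min(1-\theta,k\theta-\tau)\in(0,1)$.

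Recall that $\operatorname{Re}w^T=0$. If $\operatorname{Re}\zeta=tv_\nu$ with $t\ge0$, then $|f|\le Ce^t$ for $\nu=0$, and $|f|\le C$ for $\nu\ge1$. In both cases we get
$$|G_\nu(tv_\nu+\ii y)|\le CT^Ne^{-\delta t}\qquad\big(0\le t\le T,\ y\in[-T,T]^k\big).$$
Apply Stokes' theorem to the closed form $G_\nu(\zeta)e^{(\zeta_1^2+\dots+\zeta_k^2)/T}d\zeta_1\wedge\dots\wedge d\zeta_k$ on the chain
$$\zeta=tv_\nu+\ii y,\qquad0\le t\le\frac{\delta T}{2k},\quad y\in[-T,T]^k .$$
On this chain the coefficient of the form has modulus at most $CT^Ne^{-\delta t/2-|y|^2/T}$. This is exponentially small in $T$ on every face except $t=0$, and the faces have volume $O(T^k)$. Up to a constant of modulus one, the integral over the face $t=0$ is $\Lambda_T(c_\nu f_\nu)$. This proves the first assertion.

Clearly $\Lambda_T(\Phi_2)\to+\infty$. Since $\Phi_1e^{-\theta(w_1+\dots+w_k)}=\int_0^1e^{(x-\theta)w_1}dx$, we have
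$$\Lambda_T(\Phi_1)=(\pi T)^{k/2}\int_0^1e^{-T(x-\theta)^2/4}dx+o(1).$$
As $0<\theta<1$, this is asymptotic to $2\pi(\pi T)^{(k-1)/2}$ and does not tend to $0$.
\end{proof}

\section{Proofs of Theorem \ref{main} and Theorem \ref{local}}

\begin{proof}[Proof of Theorem \ref{main}]
Statement (1) implies (2) by Theorem \ref{thm:GZ}, and implies (4) by Theorem \ref{thm:H}. Clearly (2) implies (3).

Assume that (1) fails. Let $k=k(\cP)$, let $\tau$ be given by Lemma \ref{l:normal}, and let $f$ be as in \eqref{eq:f}. The metric $h=h_fe^{-|z|^2}$ on the trivial bundle $E=S\oplus\cO^{r-k}$ satisfies $\cP$. We show that (3) and (4) fail for $h$. As $S$ is an orthogonal holomorphic summand, it suffices to work in $S$.

\medskip
\emph{Step 1. Statement $(3)$ fails.} Consider the $\CC^{k+1}$-valued function
$$s=e^{\theta(w_2+\dots+w_k)}(1,-1,0,\dots,0).$$
Its restriction to $Y$ is a section of $S$. We have $|s|\le\sqrt2|f|^{k-1}\le\sqrt2|f|^\tau$. Hence $|s|_h$ is bounded on $Y$, and the components of $s$ are tempered.

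Suppose that $a$ is an $L^2$ holomorphic section of $S$ with $a=s$ on $Y$. Then $c=(a-s)/w_1$ has tempered components. The relation $\sum a_\nu f_\nu=0$ gives $\sum c_\nu f_\nu=\Phi_1$, which contradicts Lemma \ref{l:obs}.

\medskip
\emph{Step 2. Statement $(4)$ fails.} Put $\sigma=(1-z_n)^2\Phi_2\bar f/|f|^2$ and $v=\db\sigma$. The function $\sum\sigma_\nu f_\nu=(1-z_n)^2\Phi_2$ is holomorphic, so $v$ is a $\db$-closed form with values in $S$.

In the coordinates $z$ we have $|\partial f|\le C|1-z_n|^{-2}|f|$. Also $|\Phi_2|\le|f|^k\le|f|^{\tau+1}$. Hence $|\sigma|+|v|\le C|f|^\tau$, and in particular $|v|_h$ is bounded.

Suppose that $\db u=v$ for an $L^2$ section $u$ of $S$. Then $\sigma-u$ is holomorphic with tempered components. Since $(1-z_n)^{-2}$ is a polynomial in $w_n$, the components of $c=(1-z_n)^{-2}(\sigma-u)$ are tempered too. But $\sum c_\nu f_\nu=\Phi_2$, which contradicts Lemma \ref{l:obs}.
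\end{proof}

\begin{proof}[Proof of Theorem \ref{local}]
Let $k=k(\cP)$ and let $\tau$ be given by Lemma \ref{l:normal}. Then $\tau>1$. Take $f=(z_1,\dots,z_{k+1})$, and number the components of $f$ and $a$ from $1$ to $k+1$. Outside $\{z_{k+1}=0\}$ we trivialize $S$ by $(a_1,\dots,a_k)$, so that
$$a_{k+1}=-\frac{a_1z_1+\dots+a_kz_k}{z_{k+1}} .$$
Then $h=h_fe^{-|z|^2}$ is a singular metric on $\BB^n\times\CC^r$. It is smooth and satisfies $\cP$ outside $\{z_{k+1}=0\}$.

For a covector $(\xi_1,\dots,\xi_k,\xi')$, put $\xi_{k+1}=0$. Its squared dual norm is
$$e^{|z|^2}\Big(|f|^{2\tau-2}\sum_{1\le i<j\le k+1}|\xi_iz_j-\xi_jz_i|^2+|f|\,|\xi'|^2\Big).$$
The logarithm of this expression is plurisubharmonic in all variables. So $h$ is Griffiths semi-positive.

On $Y$, the constant section $e_1=(1,0,\dots,0)$ has squared norm at most $(|z_2|^2+\dots+|z_{k+1}|^2)^{-\tau}$. This is locally integrable because $\tau<k$, so $e_1\in\mathcal E(h|_Y)_0$.

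Now let $(a_1,\dots,a_k,b)\in\mathcal E(h)_0$. Then $a_{k+1}$ is square integrable near $0$, so $z_{k+1}$ divides $a_1z_1+\dots+a_kz_k$. Comparing linear terms gives $a_1(0)=0$. Thus $e_1\notin\mathcal E(h)_0|_Y$.
\end{proof}

\section{Proofs of Theorem \ref{point}, Corollary \ref{cor:point} and Corollary \ref{cor:det}}\label{sec:point}

Let $p\in\CC^n$ have its first $k$ coordinates equal to $1$ and the others equal to $0$. Let $\Omega$ be the ball with centre $p$ and radius $5\sqrt n$. By an affine change of coordinates, we may work with $(\Omega,p)$ in place of $(\BB^n,0)$.

In this section $d$ is a large integer, and constants do not depend on $d$. We write $x\lesssim y$ if $x\le Cd^Ny$ for some constants $C,N$. For a holomorphic function $q$, we denote by $[q]_\mu$, $\mu\in\mathbb Z^k$, the Laurent coefficients of $q(z_1,\dots,z_k,0,\dots,0)$.

We use the following estimate several times. Let $\rho\in\{\frac12,1,2\}^k$, and consider the torus
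$$\mathbb T_\rho=\{|z_j|=\rho_j\text{ for }j\le k,\ z_j=0\text{ for }j>k\}.$$
Suppose that $q$ is holomorphic and $|q|\le M\psi$ on all polydiscs of radius $1/d$ centred on $\mathbb T_\rho$, where $M$ is a number and $\int_\Omega\psi^2\le1$. The mean value inequality and Cauchy's formula give
\begin{equation}\label{eq:cauchy}
|[q]_\mu|\lesssim M\rho^{-\mu},\quad\text{uniformly in }\mu .
\end{equation}

\begin{Proposition}\label{p:point}
Let $k\le n$, and assume one of the following:

$(A)$ $k<r$ and $k-\frac12<\tau<k$;

$(B)$ $k=r=2$ and $1\le\tau<2$.

\noindent Then there is $c>0$ with the following property. For all large $d$ there exist polynomials $f=(1,f_1,\dots,f_k)$, an endomorphism $\gamma$ as in Lemma \ref{l:pert}, smooth on $\CC^n$, and a vector $v\in E_p$ with $|v|_{h_f^\gamma}\le2$, such that

$(i)$ $|\Theta_{h_f^\gamma}-\Theta_{h_f}|\le C/d$ on $\overline\Omega$;

$(ii)$ $\int_\Omega|F|^2_{h_f^\gamma}\ge e^{cd}$ for every holomorphic section $F$ with $F(p)=v$.
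\end{Proposition}

\begin{proof}[Proof in case $(A)$]
Put
$$f=(1,z_1^d,\dots,z_k^d),\qquad g=\prod_{j=1}^k(1+z_j+\dots+z_j^{d-1}),\qquad\eta=d^{-k-3}.$$
Let $e_0=(1,0,\dots,0)\in\CC^{k+1}$. Then $e_0-\bar f/|f|^2$ is a smooth section of $S$. We take $E'=S$ and
$$\gamma(a,b)=\Big(\eta\,g\,b_1\Big(e_0-\frac{\bar f}{|f|^2}\Big),\,0\Big).$$

\emph{Step 1. The curvature.} On $\overline\Omega$ we have
$$|\partial f|\le Cd|f|,\qquad|g|\le d^k|f|^k,\qquad|\partial g|\le Cd^{k+1}|f|^k .$$
Identify $B=\db\gamma$ with the $S$-valued form $\beta=-\eta g\,\db(\bar f/|f|^2)$. Its norm is $|\beta||f|^{1/2-\tau}$. The form $D'B$ corresponds to the orthogonal projection to $S$ of $\partial\beta+(\frac12-\tau)\partial\log|f|^2\wedge\beta$. Since $|f|\ge1$ and $\tau>k-\frac12$, we obtain
$$|B|+|D'B|\le C\eta d^{k+2}|f|^{k-1/2-\tau}\le C/d .$$
Lemma \ref{l:pert} gives $(i)$.

\emph{Step 2. The sections.} Let $F=(a,b)$ be holomorphic, put $\psi=|F|_{h_f^\gamma}$, and assume that $\int_\Omega\psi^2\le1$. Let $q=a_0+\eta gb_1$. By the definition of the metric,
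$$|b_1|\le|f|^{1/2}\psi,\qquad\big|q-\eta gb_1|f|^{-2}\big|\le|f|^\tau\psi .$$
Hence $|q|\le2|f|^\tau\psi$. Put $\kappa=(d-1,\dots,d-1)\in\mathbb Z^k$. By \eqref{eq:cauchy} with $\rho=(2,\dots,2)$,
$$|[q]_\kappa|\lesssim2^{-(k-\tau)d},\qquad|[b_1]_\mu|\lesssim2^{d/2-|\mu|}.$$
Since $a_0=-\sum_{j\ge1}a_jz_j^d$, we have $[a_0]_\kappa=0$. Therefore $[q]_\kappa=\eta\sum_{\mu\le\kappa}[b_1]_\mu$, where $\mu\le\kappa$ is meant componentwise. It follows that
$$|b_1(p)|\le\eta^{-1}|[q]_\kappa|+\sum_{\mu\not\le\kappa}|[b_1]_\mu|\lesssim2^{-(k-\tau)d}+2^{-d/2}.$$
Let $v_1\in E_p$ be the vector with $a=0$ and $b=(1,0,\dots,0)$, and put $v=(1-\gamma)v_1$. Then $v$ has $b_1=1$ and norm $|f(p)|^{-1/2}\le1$. By homogeneity, $(ii)$ follows.
\end{proof}

In case $(B)$ there is no extra summand, and we perturb $S$ itself along a real hypersurface.

\begin{proof}[Proof in case $(B)$]
Put $Z_j=z_j^d$ and $f=(1,Z_1,Z_1Z_2)$. Trivialize $S$ by
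$$(s,t)\longmapsto L(s,t)=(-Z_1t,\ t-Z_2s,\ s).$$
Then
\begin{equation}\label{eq:rank2}
|(s,t)|^2_{h_f}=|f|^{-2\tau}\big(|Z_1t|^2+|t-Z_2s|^2+|s|^2\big).
\end{equation}
Fix $\theta\in(\tau-1,1)$, and let $m=\lfloor\theta d\rfloor$. Fix a smooth function $\chi_0$ on $\mathbb R$ equal to $0$ on $(-\infty,1]$ and to $1$ on $[2,+\infty)$. Put
$$\chi=\chi_0(|Z_2|^2),\qquad g=\sum_{i=0}^m\sum_{j=0}^{3d}z_1^{m-i}z_2^{-1-j},\qquad\eta=d^{-5}.$$
Let $J(s,t)=(t,0)$, $E'=\{t=0\}$ and $\gamma=\eta\chi gJ$. This endomorphism is smooth, since $\chi$ vanishes near $\{z_2=0\}$.

\emph{Step 1. The curvature.} The form $B=\eta g\,\db\chi\,J$ is supported in $W=\{1\le|Z_2|^2\le2\}$. On $W$, the norm $|L(s,t)|$ is comparable to $|s|+(1+|Z_1|)|t|$, with absolute constants. Hence on $W$
$$|J|_{h_f}\le\frac{C}{1+|Z_1|},\qquad|(\partial L)(s,t)|\le Cd\,|L(s,t)| .$$
The connection form of $h_f$ is a scalar form plus $\Gamma=(L^*L)^{-1}L^*\partial L$. The second inequality shows that $|\Gamma|_{h_f}\le Cd$. So $D'J=[\Gamma,J]$ has norm at most $Cd/(1+|Z_1|)$.

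On $W$ we also have
$$|g|\le Cd^2(1+|Z_1|),\quad|\partial g|\le Cd^3(1+|Z_1|),\quad|\db\chi|\le Cd,\quad|\partial\db\chi|\le Cd^2 .$$
Therefore $|B|+|D'B|\le C\eta d^4=C/d$, and Lemma \ref{l:pert} gives $(i)$.

\emph{Step 2. The sections.} Let $F=(s,t)$ be holomorphic, put $\psi=|F|_{h^\gamma_f}$, and assume that $\int_\Omega\psi^2\le1$. The function $\psi^2$ is given by \eqref{eq:rank2} with $s$ replaced by $s+\eta\chi gt$. In particular $|t|\le|f|^\tau|Z_1|^{-1}\psi$.

Write $t_{ij}=[t]_{(i,j)}$. By \eqref{eq:cauchy} with $\rho=(2,1)$ and with $\rho=(2,2)$,
\begin{equation}\label{eq:tij}
|t_{ij}|\lesssim2^{(\tau-1)d-i},\qquad|t_{ij}|\lesssim2^{(2\tau-1)d-i-j}.
\end{equation}
Next consider $q=s+\eta gt-t/Z_2$, which is holomorphic where $z_2\ne0$. Where $|Z_2|^2\ge2$ we have $|q|\le|f|^\tau|Z_2|^{-1}\psi$. On the polydiscs of radius $1/d$ centred on $\mathbb T_{(1/2,2)}$, the function $|f|$ is bounded. So \eqref{eq:cauchy} gives
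$$|[q]_{(m,-1)}|\lesssim2^{m-d}.$$
On the other hand, $s$ contains no negative power of $z_2$, and therefore
$$[q]_{(m,-1)}=\eta\sum_{i\le m,\ j\le3d}t_{ij}-t_{m,d-1}.$$
We bound $t_{m,d-1}$, and the terms of $t(p)=\sum t_{ij}$ with $i>m$ and $j\le3d$, by the first estimate in \eqref{eq:tij}. We bound the terms with $j>3d$ by the second. The result is
$$|t(p)|\lesssim2^{-(1-\theta)d}+2^{-(\theta-\tau+1)d}+2^{-(4-2\tau)d}.$$
All three terms decay exponentially. Take $v=(0,1)$. Since $\gamma(p)=0$, the norm of $v$ is at most $\sqrt2$. By homogeneity, $(ii)$ follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{point}]
Let $k=k(\cP)$ and let $\tau$ be given by Lemma \ref{l:normal}. If $k<r$ or $k=r=2$, take $h=h_f^\gamma e^{-|z|^2}$ with $f$ and $\gamma$ from Proposition \ref{p:point}. By $(i)$ and Lemma \ref{l:model}, for large $d$ we have $\Theta_h(u)\ge R_\tau(Au)+\frac12|u|^2$ at each point of $\overline\Omega$. So $h$ satisfies $\cP$, and $(ii)$ gives the conclusion.

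The remaining case is $k=r=1$. Here we take $h=e^{d|z_1|^2-|z|^2}$ on $\BB^n$. Its curvature is $R_\tau(Au)+|u|^2$ with $Au=(\sqrt{d/(1-\tau)}\,u_1,0,\dots,0)$, so it satisfies $\cP$. By circular symmetry $\int_{\BB^n}|F|^2h\ge|F(0)|^2\int_{\BB^n}h$, and the last integral tends to $+\infty$ with $d$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:point}]
If $k(\cP)$ is finite, then $k(\cP)\le\min(n,r)$, so Theorem \ref{point} applies. Otherwise we use Theorem \ref{thm:GZ} with $m=n$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:det}]
For $\alpha\ge1$ the metric $h(\det h)^\alpha$ is Nakano semi-positive by \cite{DS}, and Theorem \ref{thm:GZ} applies.

Let $0\le\alpha<1$. Apply case $(B)$ of Proposition \ref{p:point} with $\tau=1+\alpha$, and put
$$h=\big(|f|^{2\alpha}h_f^\gamma\oplus I_{r-2}\big)e^{-|z|^2}.$$
By Lemma \ref{l:model} and $(i)$, the curvature of $|f|^{2\alpha}h_f^\gamma$ is $R_1(Au)+O(1/d)|u|^2$. The form $R_1$ is nonnegative on tensors of rank one, by the Cauchy--Schwarz inequality. Hence $h$ is Griffiths positive on $\Omega$ for large $d$.

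By Lemma \ref{l:pert} and \eqref{eq:rank2}, we have $\det h_f^\gamma=|f|^{2-4\tau}$. So $\det h=|f|^{-2}e^{-r|z|^2}$. Thus $h(\det h)^\alpha$ has $h_f^\gamma e^{-(1+r\alpha)|z|^2}$ as an orthogonal holomorphic summand. By $(ii)$, no constant works for all $d$.
\end{proof}

\section{Proof of Theorem \ref{nosection}}

It suffices to treat $n=2$. For $n>2$, we pull the metric back from $\Delta^2$, multiply it by $e^{-|z|^2}$, and use Fubini's theorem.

\medskip
\emph{Step 1. A Griffiths positive bundle on $\PP^2$.} Let $l=r+2$, and let $M(x)$ be a general $(l+r)\times l$ matrix of linear forms in $x\in\CC^3$. For a fixed point of $\PP^2$, the failure of $M(x)$ to be injective is a condition of codimension $r+1\ge3$ on $M$. For a fixed line, spanned by $x$ and $x'$, the failure of $(M(x),M(x')):\CC^{2l}\to\CC^{l+r}$ to be surjective has codimension $l-r+1=3$.

Points and lines form two-dimensional families, so for general $M$ neither failure occurs anywhere. We get an exact sequence of vector bundles
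\begin{equation}\label{eq:steiner}
0\longrightarrow\cO(-1)^{l}\stackrel{M}{\longrightarrow}\cO^{l+r}\longrightarrow Q\longrightarrow0 .
\end{equation}
The dual $Q^*=\{\lambda:\lambda M(x)=0\}$ is a subbundle of a flat bundle. Its second fundamental form vanishes on $\lambda$ in the direction $x'$ only if $\lambda M(x')=0$, and this forces $\lambda=0$. Hence the quotient metric $h_Q$ is Griffiths positive. By compactness, $\Theta_{h_Q}\ge\varepsilon\,\omega_{FS}\otimes\mathrm{Id}$ on tensors of rank one for some $\varepsilon>0$, where $\omega_{FS}$ is the curvature form of $\cO(1)$.

\medskip
\emph{Step 2. The metric.} Let $X$ be a product of two compact Riemann surfaces of genus two, with universal covering $\pi:\Delta^2\to X$. Put
$$\phi=-2\log(1-|z_1|^2)-2\log(1-|z_2|^2).$$
The complete K\"ahler form $\omega=\ii\partial\db\phi$ descends to a curvature form of $K_X$. Its volume form $dV_\omega$ is a constant times $e^\phi$ times Lebesgue measure.

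Choose an integer $N\ge2/\varepsilon$ such that $K_X^N$ is very ample. Three general sections define a holomorphic map $\Psi:X\to\PP^2$ with $\Psi^*\cO(1)=K_X^N$. We have $\Psi^*\omega_{FS}=N\omega+\ii\partial\db\varphi$ for a smooth function $\varphi$ on $X$. Put
$$E=(\Psi\circ\pi)^*Q,\qquad h=e^{\phi+\varepsilon\varphi\circ\pi}\,(\Psi\circ\pi)^*h_Q .$$
On tensors of rank one, $\Theta_h\ge(\varepsilon N-1)\,\omega\otimes\mathrm{Id}$. So $h$ is Griffiths positive. The bundle $E$ is holomorphically trivial by the Oka--Grauert principle \cite{Gr}.

\medskip
\emph{Step 3. There are no $L^2$ sections.} Pull \eqref{eq:steiner} back to $\Delta^2$. The kernel becomes $S=\pi^*(K_X^{-N})^{l}$. Any two metrics pulled back from $X$ are uniformly equivalent, and in this step $L^2$ refers to such metrics and to $dV_\omega$.

Let $F$ be holomorphic with $\int_{\Delta^2}|F|_h^2<+\infty$. Since $\varphi$ is bounded, $F$ is $L^2$. Let $\tilde F:\Delta^2\to\CC^{l+r}$ be its lift orthogonal to $S$. Then $\db\tilde F=\beta F$, where $\beta$ is a smooth $\operatorname{Hom}(E,S)$-valued $(0,1)$-form pulled back from $X$. Thus $\db\tilde F$ is a $\db$-closed $L^2$ form with values in $S$.

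By Theorem \ref{thm:H}$(ii)$, we have $\db\tilde F=\db u$ for an $L^2$ section $u$ of $S$. The map $G=\tilde F-u$ is then a holomorphic lift of $F$ with
$$\int_{\Delta^2}\frac{|G|^2}{(1-|z_1|^2)^2(1-|z_2|^2)^2}<+\infty .$$
The monomials are orthogonal on the tori centred at $0$, and each has infinite norm for this weight. Hence $G=0$, and so $F=0$. \qed

\end{document}
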